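\documentclass[12pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[all]{xy}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Bim}{Bim}
\DeclareMathOperator{\Irr}{Irr}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Vect}{\mathsf{Vec}}
\newcommand{\Hilb}{\mathsf{Hilb}}

\begin{document}
\title{A short proof of the bicommutant theorem\\ for fusion categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
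\maketitle

\begin{abstract}
Henriques and Penneys showed that a unitary fusion category becomes a bicommutant category once countable direct sums are adjoined to it.
We give a short proof of their theorem, by taking matrix coefficients in a single naturality square.
The argument also computes the bicommutant when there are infinitely many simple objects, when the von Neumann algebra is not a factor, and when the representation is not fully faithful.
\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Henriques \cite{Hen17} proposed bicommutant categories as the tensor categories that should play the role of von Neumann algebras.
In his definition, the operators on a Hilbert space are replaced by the category $\Bim(R)$ of bimodules over a hyperfinite factor.
A tensor category $\cC$ that maps to $\Bim(R)$ has a commutant $\cC'$, made of the bimodules that carry a unitary half-braiding with $\cC$, and one asks whether the canonical functor
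\[
\iota:\cC\longrightarrow\cC''
\]
is an equivalence.
The first examples are due to Henriques and Penneys, and the purpose of this article is to give a simpler proof of their result:

\begin{thmalpha}[\cite{HP17}]\label{thm:A}
For every unitary fusion category $\cC$, the completion $\cC\otimes_\Vect\Hilb$ is a bicommutant category.
Every fully faithful representation of $\cC$ on a hyperfinite factor exhibits it as one.
\end{thmalpha}

\noindent
The existence of such representations is a theorem of Popa, which we quote, as does \cite{HP17}.
What has to be proved is that $\cC''\simeq\cC\otimes_\Vect\Hilb$.
Our argument for this uses few of the hypotheses, and gives the following statement.
Here $\Hilb(\cC)$ is the completion of $\cC$ under countable orthogonal direct sums, which is $\cC\otimes_\Vect\Hilb$ when $\cC$ is fusion.

\begin{thmalpha}\label{thm:B}
Let $\cC$ be a unitary tensor category with at most countably many isomorphism classes of simple objects, let $R\neq0$ be a von Neumann algebra with separable predual, and let $\alpha:\cC\to\Bim(R)$ be any dagger tensor functor.
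Then $\iota:\Hilb(\cC)\to\Hilb(\cC)''=\cC''$ is an equivalence.
\end{thmalpha}

The only earlier proof of Theorem~\ref{thm:A} that we know of is the original one, which is quoted in the sequels \cite{HP23,HPT23}.
It first identifies the bimodule underlying an object $X\in\cC''$, and then shows that this bimodule has only one half-braiding with $\cC'$.
The second step is the hard one.
It relies on a tube algebra description of certain endomorphism algebras in $\cC'$, on their factoriality, on the existence of absorbing objects in $\cC'$, and on two commutant computations, one of which takes place on a cyclic Connes fusion.

We use none of these, and instead write down morphisms $\iota(x)\to X$ directly.
Consider the object $\Delta=\bigoplus_{x\in\Irr(\cC)}\overline x\otimes_\C x$ of $\cC'$.
The half-braiding of $X$ with $\Delta$ has components
\[
(X\boxtimes\overline x)\otimes_\C x\longrightarrow L^2R\otimes_\C X,
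\]
and their matrix coefficients in the first tensor factor are maps $g:x\to X$.
The ranges of these maps span $X$, because the half-braiding is onto.
The main point is that each $g$ is already a morphism in $\cC''$.
This is read off from the naturality of the half-braiding with respect to explicit morphisms $\Phi_f:\Delta\to\Delta\boxtimes Y$, for $Y\in\cC'$.

The morphisms $\Phi_f$ are modelled on Fell's absorption principle \cite{Fel62}.
The table shows what our constructions become for $R=\C$ and $\cC=\Vect[G]$, with $G$ a countable group acting on the right:

\begin{center}
\def\arraystretch{1.25}
\begin{tabular}{|c|c|}
\hline
a unitary representation $Y$ of $G$ & an object $Y\in\cC'$\\
the regular representation $\ell^2(G)$ & the object $\Delta\in\cC'$\\
a vector $v\in Y$ & a right module map $f:L^2R\to Y$\\
the intertwiner $\delta_x\mapsto\delta_x\otimes vx$ & the morphism $\Phi_f:\Delta\to\Delta\boxtimes Y$\\
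\hline
\end{tabular}
\end{center}

Several ideas are borrowed.
The object $\Delta$ is taken from \cite[\S4.1]{HP17}; it is a form of the regular half-braiding of Neshveyev and Yamashita \cite[\S3.2]{NY16}, and a relative of the Longo--Rehren construction \cite{LR95}.
We include a short construction of it.
The half-braiding of $X$ with $\Delta$ also appears in \cite[\S6]{HP17}, where it serves to identify the underlying bimodule.
Controlling all representations through the regular one by means of Fell absorption is the method of Tatsuuma's duality theorem \cite{Tat67}; see \cite{DR25} for related work on half-braidings for quantum groups.
Testing against the module maps out of $L^2R$ is familiar from the Eilenberg--Watts theorem for von Neumann algebras \cite{Rie74}.
Our contribution consists of Propositions~\ref{prop:Phi} and~\ref{prop:span}, together with the observation that full faithfulness can be dropped (Proposition~\ref{prop:Schur}).

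The algebraic ancestor of Theorem~\ref{thm:B} is the double dual theorem for module categories over fusion categories \cite{Ost03}.
The special case displayed in the table is closely related to the announcement \cite{Hen25} that the unitary representations of a discrete group form a bicommutant category.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}

All Hilbert spaces are separable, and all maps between them are bounded.
In every tensor category, we denote the product of objects by juxtaposition and the product of morphisms by $\boxtimes$, and we suppress associators and unitors.
The unadorned symbol $\otimes$ is the tensor product over $\C$.
Thus $AB\otimes CD$ stands for $(A\boxtimes B)\otimes_\C(C\boxtimes D)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Unitary tensor categories}

A \emph{unitary tensor category} is a semisimple rigid C*-tensor category $\cC$ with simple unit.
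Let $\Irr(\cC)$ be a set of representatives for its simple objects, with $1\in\Irr(\cC)$.
We always assume this set to be at most countable; $\cC$ is a \emph{unitary fusion category} if it is finite.
The letters $x,y,z$ will range over $\Irr(\cC)$.

For $s$ simple and $a$ arbitrary, $\cC(s,a)$ is a finite dimensional Hilbert space, with inner product $u^*\circ v\in\cC(s,s)=\C$.
A sum over $u:s\to a$ always means a sum over an orthonormal basis of that space.
Semisimplicity says that these bases assemble into a unitary
\begin{equation}\label{eq:semisimple}
\bigoplus_{s}\ \bigoplus_{u:s\to a}s\ \stackrel{\simeq}\longrightarrow\ a,
\end{equation}
where $s$ runs over any set of representatives for the simple objects.
The direct sum is finite.

For each $x$, choose a dual $\overline x$, and scale the coevaluation to be an isometry
\[
r_x:1\to x\overline x.
\]
We take $\overline 1=1$ and $r_1=\id$.
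The objects $\overline x$ are again a set of representatives for the simple objects.

\begin{lem}[Frobenius reciprocity]\label{lem:Frob}
For $a\in\cC$, the equation
\begin{equation}\label{eq:hat}
(\id_x\boxtimes\hat u)\circ r_x=(u\boxtimes\id_{\overline y})\circ r_y
\end{equation}
defines a unitary $\cC(y,xa)\to\cC(\overline x,a\overline y):u\mapsto\hat u$, which is natural in $a$.
If $u:y\to xa$, $v:z\to yb$ and $w=(u\boxtimes\id_b)\circ v$, then $\hat w=(\id_a\boxtimes\hat v)\circ\hat u$.
\end{lem}

\begin{proof}
The two sides of \eqref{eq:hat} define linear maps from $\cC(\overline x,a\overline y)$ and from $\cC(y,xa)$ to $\cC(1,xa\overline y)$, both natural in $a$.
They are bijective by the zig-zag axioms, and isometric because $r_x$ and $r_y$ are isometries.
For the last claim, apply \eqref{eq:hat} twice:
\[
(w\boxtimes\id_{\overline z})\circ r_z
=(u\boxtimes\hat v)\circ r_y
=(\id_{xa}\boxtimes\hat v)\circ(\id_x\boxtimes\hat u)\circ r_x.\qedhere
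\]
\end{proof}

The objects of the category $\Hilb(\cC)$ are the formal sums $\bigoplus_x x\otimes H_x$, with $H_x$ Hilbert spaces, and its morphisms are the uniformly bounded families of operators $H_x\to K_x$.
It contains $\cC$ as a full subcategory, and each of its objects is a countable orthogonal direct sum of objects of $\cC$.
The tensor product of $\cC$ extends to $\Hilb(\cC)$ by distributing over these sums \cite[\S2.2, \S3.1]{NY16}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Connes fusion}

Fix a von Neumann algebra $R\neq0$ with separable predual.
The Connes fusion $HK=H\boxtimes_RK$ of a right module $H$ and a left module $K$ is a dagger functor in each variable, and it distributes over orthogonal direct sums \cite{Sau83}, \cite[Ch.\,V, App.\,B.$\delta$]{Con94}.
Note that $f\boxtimes g$ is defined, and has norm at most $\|f\|\|g\|$, as soon as $f$ is a right module map and $g$ is a left module map.
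Under fusion, the $R$-$R$-bimodules form a dagger tensor category $\Bim(R)$, with unit $1=L^2R$.

We shall use three standard facts.
The first two are part of the construction of fusion and of its unitor.
The third is its associativity, $\otimes$ being fusion over $\C$.
\begin{itemize}
\item[(F1)]
As $f$ runs over the right module maps $L^2R\to H$, the ranges of the operators $f\boxtimes\id_K:K\to HK$ span a dense subspace of $HK$.
\item[(F2)]
If $f:L^2R\to L^2R$ is left multiplication by $m\in R$, then $f\boxtimes\id_K$ is the action of $m$ on $K$.
\item[(F3)]
For bimodules $H$ and $K$, regard $H\otimes K$ as a bimodule using only the left action on $H$ and the right action on $K$.
Then $A(H\otimes K)B=AH\otimes KB$ for all $A,B\in\Bim(R)$, compatibly with maps.
\end{itemize}
We identify a vector $\xi\in H$ with a linear map $\C\to H$.
Then $\xi\otimes\id_K:K\to H\otimes K$ is a right module map, and the naturality of the associator gives
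\begin{equation}\label{eq:slice}
(\xi\otimes\id_K)\boxtimes\id_B=\xi\otimes\id_{KB},
\qquad
(\xi^*\otimes\id_K)\boxtimes\id_B=\xi^*\otimes\id_{KB}.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bicommutant categories}

We recall the definitions from \cite[\S2.3, \S3]{HP17}.
A \emph{representation} of a dagger tensor category $\cT$ on $R$ is a dagger tensor functor $\alpha:\cT\to\Bim(R)$; its coherence isomorphisms are required to be unitary.

\begin{nota}
We omit $\alpha$ and its coherence isomorphisms from formulas.
So an object or a morphism of $\cT$ has the same name as its image in $\Bim(R)$.
\end{nota}

\begin{defn}
An object of the \emph{commutant} $\cT'$ is a bimodule $Y$ together with a \emph{half-braiding}.
This is a family of unitary bimodule maps $e_{Y,a}:Ya\to aY$, natural in $a\in\cT$, that obeys the hexagon axiom
\[
e_{Y,ab}=(\id_a\boxtimes e_{Y,b})\circ(e_{Y,a}\boxtimes\id_b).
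\]
A morphism $h:Y\to Z$ is a bimodule map such that $(\id_a\boxtimes h)\circ e_{Y,a}=e_{Z,a}\circ(h\boxtimes\id_a)$ for all $a$.
The product $YZ$ carries the half-braiding $e_{YZ,a}=(e_{Y,a}\boxtimes\id_Z)\circ(\id_Y\boxtimes e_{Z,a})$, and the unit is $L^2R$ with $e_{1,a}=\id_a$.
\end{defn}

The hexagon axiom forces $e_{Y,1}=\id_Y$.
Since half-braidings are unitary, $\cT'$ is closed under adjoints of morphisms and under countable orthogonal direct sums.
Forgetting the half-braidings is a representation of $\cT'$, so we may form $\cT''$.
The dagger tensor functor $\iota:\cT\to\cT''$ equips the bimodule $a$ with the half-braiding
\[
e_{\iota(a),Y}:=e_{Y,a}^{-1}\qquad(Y\in\cT').
\]

\begin{defn}
Let $\cT$ be a bi-involutive tensor category, that is, a dagger tensor category with a coherent conjugation $a\mapsto\overline a$ \cite[\S2.1]{HP17}.
A bi-involutive representation of $\cT$ on a hyperfinite factor \emph{exhibits $\cT$ as a bicommutant category} if $\iota:\cT\to\cT''$ is an equivalence.
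We call $\cT$ a \emph{bicommutant category} if it has such a representation.
\end{defn}

Whether $\iota$ is an equivalence does not depend on the conjugations, so they play no part in our arguments.
The next result is needed only to know that a fusion category has a representation of the required kind.
It is not used in the proof of Theorem~\ref{thm:B}.

\begin{thm}[{\cite[Thm.\,3.1]{Pop95}, see also \cite[Thm.\,4.1]{FR13}}]\label{thm:Popa}
Every unitary fusion category has a fully faithful representation on the hyperfinite ${\rm II}_1$ factor.
\end{thm}

A fully faithful representation of a unitary tensor category is bi-involutive in a canonical way \cite[Thm.\,A]{HP23}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The commutant of a unitary tensor category}

From now on, $\cC$ is a unitary tensor category and $\alpha:\cC\to\Bim(R)$ is an arbitrary representation.
All we need from $\cC'$ is one object, and some morphisms out of it.

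%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{The regular object of \texorpdfstring{$\cC'$}{C'}}

Let
\[
\Delta:=\bigoplus_x\overline x\otimes x,
\]
with the bimodule structure described in (F3).
For $a\in\cC$, we have $\Delta a=\bigoplus_x\overline x\otimes xa$ and $a\Delta=\bigoplus_ya\overline y\otimes y$.
By \eqref{eq:semisimple} and Lemma~\ref{lem:Frob}, both of the maps
\[
\Delta a\ \xleftarrow{\ \id_{\overline x}\,\otimes\, u\ }\
\bigoplus_{x,y}\ \bigoplus_{u:y\to xa}\overline x\otimes y
\ \xrightarrow{\ \hat u\,\otimes\,\id_y\ }\ a\Delta
\]
are unitary.
Let $e_{\Delta,a}:\Delta a\to a\Delta$ be the resulting unitary.
Its component from the summand $x$ to the summand $y$ is
\begin{equation}\label{eq:eDelta}
\sum_{u:y\to xa}\hat u\otimes u^*\ :\ \overline x\otimes xa\longrightarrow a\overline y\otimes y.
\end{equation}
This is independent of the orthonormal basis, as $\hat u$ is linear and $u^*$ is antilinear in $u$.

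\begin{prop}\label{prop:Delta}
The unitaries $e_{\Delta,a}$ make $\Delta$ an object of $\cC'$.
\end{prop}

\begin{proof}
Let $h\in\cC(a,b)$.
For basis elements $u:y\to xa$ and $v:y\to xb$, put $h_{vu}:=v^*\circ(\id_x\boxtimes h)\circ u\in\C$.
Then $v^*\circ(\id_x\boxtimes h)=\sum_uh_{vu}u^*$, and $(h\boxtimes\id_{\overline y})\circ\hat u=\sum_vh_{vu}\hat v$ by the naturality in Lemma~\ref{lem:Frob}.
So $e_{\Delta,b}\circ(\id_\Delta\boxtimes h)$ and $(h\boxtimes\id_\Delta)\circ e_{\Delta,a}$ have the same components $\sum_{u,v}h_{vu}\,\hat v\otimes u^*$.
This proves naturality.

The component of $(\id_a\boxtimes e_{\Delta,b})\circ(e_{\Delta,a}\boxtimes\id_b)$ from $x$ to $z$ is
\[
\sum_y\ \sum_{u:y\to xa}\ \sum_{v:z\to yb}
\big((\id_a\boxtimes\hat v)\circ\hat u\big)\otimes\big((u\boxtimes\id_b)\circ v\big)^*.
\]
The morphisms $w=(u\boxtimes\id_b)\circ v$ form an orthonormal basis of $\cC(z,xab)$.
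By Lemma~\ref{lem:Frob}, the sum equals $\sum_w\hat w\otimes w^*$, which is the corresponding component of $e_{\Delta,ab}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Constructing morphisms in \texorpdfstring{$\cC'$}{C'}}

Let $Y\in\cC'$, and let $f:L^2R\to Y$ be a right module map.
For $a\in\cC$, set
\[
f_a:=e_{Y,a}\circ(f\boxtimes\id_a)\ :\ a\longrightarrow aY.
\]
These are right module maps of norm at most $\|f\|$.
They are natural in $a$, and $f_1=f$.

\begin{prop}\label{prop:Phi}
The map
\[
\Phi_f:=\bigoplus_x\id_{\overline x}\otimes f_x\ :\ \Delta\longrightarrow\Delta Y
\]
is a morphism in $\cC'$.
\end{prop}

\begin{proof}
It is bounded, and it is a bimodule map because the left action of $R$ only involves the factors $\overline x$.
We must show that
\[
(\id_a\boxtimes\Phi_f)\circ e_{\Delta,a}
=(e_{\Delta,a}\boxtimes\id_Y)\circ(\id_\Delta\boxtimes e_{Y,a})\circ(\Phi_f\boxtimes\id_a).
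\]
The hexagon axiom for $Y$ gives $(\id_x\boxtimes e_{Y,a})\circ(f_x\boxtimes\id_a)=f_{xa}$.
The components from $x$ to $y$ of the two sides are therefore
\[
\sum_{u:y\to xa}\hat u\otimes(f_y\circ u^*)
\qquad\text{and}\qquad
\sum_{u:y\to xa}\hat u\otimes\big((u^*\boxtimes\id_Y)\circ f_{xa}\big).
\]
They agree term by term, by naturality with respect to $u^*:xa\to y$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the main theorems}

We extend $\alpha$ to a representation of $\Hilb(\cC)$ by evaluating the formal sums $\bigoplus_xx\otimes H_x$ in $\Bim(R)$.
As noted in \cite[\S6]{HP17} and \cite[\S3.1]{NY16}, adjoining direct sums has no effect on half-braidings:

\begin{lem}\label{lem:restrict}
Restriction of half-braidings is an isomorphism $\Hilb(\cC)'\to\cC'$ of dagger tensor categories.
\end{lem}

\begin{proof}
Let $Y\in\cC'$.
If $A=\bigoplus_ia_i$ with $a_i\in\cC$, naturality leaves only one choice, namely the unitary $e_{Y,A}=\bigoplus_ie_{Y,a_i}$.
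The matrix entries of a morphism between two such sums lie in $\cC$, so this formula is natural in $A$, and in particular independent of the decomposition.
The hexagon axiom, and the condition for a map $Y\to Z$ to be a morphism, hold for direct sums as soon as they hold for the summands.
\end{proof}

Hence $\Hilb(\cC)''=\cC''$, and $\iota$ sends $\bigoplus_xx\otimes H_x$ to $\bigoplus_x\iota(x)\otimes H_x$.

\begin{thm*}[Theorem~\ref{thm:B}]
The functor $\iota:\Hilb(\cC)\to\cC''$ is fully faithful, and every object of $\cC''$ is unitarily isomorphic to one in its image.
\end{thm*}

\begin{proof}
We use two facts, which are Propositions~\ref{prop:Schur} and~\ref{prop:span} below.
\begin{itemize}
\item[(i)]
The space $\cC''(\iota(x),\iota(y))$ is one dimensional if $x=y$, and zero otherwise.
\item[(ii)]
Every $X\in\cC''$ is densely spanned by the ranges of the morphisms $\iota(x)\to X$.
\end{itemize}

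\noindent{\it $\bullet$ Full faithfulness.}
Let $T:\bigoplus_x\iota(x)\otimes H_x\to\bigoplus_y\iota(y)\otimes K_y$ be a morphism in $\cC''$.
Its matrix entries with respect to orthonormal bases of the $H_x$ and $K_y$ are morphisms $\iota(x)\to\iota(y)$.
By (i), $T=\bigoplus_x\id_x\otimes T_x$ for unique operators $T_x:H_x\to K_x$, and $\|T_x\|\le\|T\|$.
\medskip

\noindent{\it $\bullet$ Essential surjectivity.}
Let $X\in\cC''$.
By (i), $H_x:=\cC''(\iota(x),X)$ is a Hilbert space with inner product $g^*\circ h\in\C$, and its norm is the operator norm.
Choose an orthonormal basis in each $H_x$.
By (i) again, the elements of all these bases are isometries with non-zero, pairwise orthogonal ranges, so there are at most countably many of them.
They assemble into an isometry $\bigoplus_x\iota(x)\otimes H_x\to X$, which is a morphism in $\cC''$ because it is one on each summand.
Its range contains the range of every $g\in H_x$, so it is unitary by (ii).
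\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
A fully faithful representation of $\cC$ on a hyperfinite factor is bi-involutive, and hence so is its extension to $\Hilb(\cC)=\cC\otimes_\Vect\Hilb$.
By Theorem~\ref{thm:B}, this extension exhibits $\cC\otimes_\Vect\Hilb$ as a bicommutant category.
Such a representation exists by Theorem~\ref{thm:Popa}.
\end{proof}

It remains to prove (i) and (ii).
When $\alpha$ is fully faithful, (i) is immediate, as it already holds in $\Bim(R)$.
The next proof can thus be skipped as far as Theorem~\ref{thm:A} is concerned.

\begin{prop}\label{prop:Schur}
The space $\cC''(\iota(x),\iota(y))$ is one dimensional if $x=y$, and zero otherwise.
\end{prop}

\begin{proof}
The bimodule $x$ is non-zero, since $r_x$ embeds $L^2R$ into $x\overline x$.
A morphism $h:\iota(x)\to\iota(y)$ satisfies $e_{\Delta,y}\circ(\id_\Delta\boxtimes h)=(h\boxtimes\id_\Delta)\circ e_{\Delta,x}$.
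By \eqref{eq:hat} and \eqref{eq:eDelta}, the restriction of $e_{\Delta,x}$ to the summand $L^2R\otimes x$ indexed by $1$ is $r_x\otimes\id_x$, with values in the summand indexed by $x$.
Restricting our equation to $L^2R\otimes x$ gives
\[
r_y\otimes h=\big((h\boxtimes\id_{\overline x})\circ r_x\big)\otimes\id_x.
\]
If $x\neq y$, the two sides take values in different summands of $y\Delta$, so $h=0$.
If $x=y$, a matrix coefficient in the first factor which does not vanish on $r_x$ shows that $h\in\C\,\id_x$.
\end{proof}

\begin{prop}\label{prop:span}
Let $X\in\cC''$.
The ranges of the morphisms $\iota(x)\to X$ in $\cC''$, for $x\in\Irr(\cC)$, span a dense subspace of $X$.
\end{prop}

\begin{proof}
Consider the unitary
\[
e_{X,\Delta}\ :\ \bigoplus_xX\overline x\otimes x\longrightarrow\bigoplus_y\overline y\otimes yX,
\]
and let $E_x:X\overline x\otimes x\to L^2R\otimes X$ be its component from the summand $x$ to the summand $y=1$.
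Given vectors $\xi\in X\overline x$ and $\eta\in L^2R$, define a right module map
\[
g:=(\eta^*\otimes\id_X)\circ E_x\circ(\xi\otimes\id_x)\ :\ x\longrightarrow X.
\]
If $\zeta\in X$ is orthogonal to the ranges of all these maps, then every $\eta\otimes\zeta\in L^2R\otimes X$ is orthogonal to the range of $e_{X,\Delta}$, so $\zeta=0$.
It is therefore enough to show that each $g$ is a morphism $\iota(x)\to X$.

Let $Y\in\cC'$, and let $f:L^2R\to Y$ be a right module map.
The half-braiding of $X$ is natural with respect to the morphism $\Phi_f$ of Proposition~\ref{prop:Phi}.
Expanding $e_{X,\Delta Y}$ by the hexagon axiom, we obtain a commutative diagram
\[
\xymatrix@C=2.3cm{
X\Delta\ar[rr]^{e_{X,\Delta}}\ar[d]_{\id_X\boxtimes\Phi_f}
&&
\Delta X\ar[d]^{\Phi_f\boxtimes\id_X}
\\
X\Delta Y\ar[r]^{e_{X,\Delta}\boxtimes\id_Y}
&
\Delta XY\ar[r]^{\id_\Delta\boxtimes e_{X,Y}}
&
\Delta YX.
}
\]
The two vertical arrows and $\id_\Delta\boxtimes e_{X,Y}$ preserve the summands of $\Delta$.
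Taking the component from $x$ to $1$, and recalling that $f_1=f$, we get
\[
\big(\id_{L^2R}\otimes(f\boxtimes\id_X)\big)\circ E_x
=(\id_{L^2R}\otimes e_{X,Y})\circ(E_x\boxtimes\id_Y)\circ(\id_{X\overline x}\otimes f_x).
\]
Precompose with $\xi\otimes\id_x$ and postcompose with $\eta^*\otimes\id_{YX}$.
By \eqref{eq:slice} and the definition of $f_x$, the result is
\begin{equation}\label{eq:key}
(f\boxtimes\id_X)\circ g
=e_{X,Y}\circ(g\boxtimes\id_Y)\circ e_{Y,x}\circ(f\boxtimes\id_x).
\end{equation}

First take $Y$ to be the unit of $\cC'$, and $f$ to be left multiplication by $m\in R$.
Both half-braidings in \eqref{eq:key} are then identities, and by (F2) the equation says that $g$ commutes with the left action of $m$.
So $g$ is a bimodule map.

Now let $Y$ and $f$ be arbitrary.
Since $g$ is a left module map, $\id_Y\boxtimes g$ is defined, and the left hand side of \eqref{eq:key} equals $f\boxtimes g=(\id_Y\boxtimes g)\circ(f\boxtimes\id_x)$.
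By (F1), the ranges of the maps $f\boxtimes\id_x$ densely span $Yx$.
Hence
\[
\id_Y\boxtimes g=e_{X,Y}\circ(g\boxtimes\id_Y)\circ e_{Y,x}.
\]
As $e_{\iota(x),Y}=e_{Y,x}^{-1}$, this is the statement that $g:\iota(x)\to X$ is a morphism in $\cC''$.
\end{proof}

\begin{rem}
The finiteness of $\Irr(\cC)$ entered the proof of Theorem~\ref{thm:A} only through Theorem~\ref{thm:Popa}.
So $\Hilb(\cC)$ is a bicommutant category for every unitary tensor category $\cC$ as in Theorem~\ref{thm:B} that has a bi-involutive representation on a hyperfinite factor.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
{\footnotesize
\begin{thebibliography}{HPT23}

\bibitem[Con94]{Con94}
A.~Connes, \emph{Noncommutative geometry}, Academic Press, 1994.

\bibitem[DR25]{DR25}
J.~De~Ro, \emph{Equivariant Eilenberg--Watts theorems for locally compact quantum groups}, 2025, arXiv:2510.06206.

\bibitem[Fel62]{Fel62}
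J.~M.~G. Fell, \emph{Weak containment and induced representations of groups}, Canad. J. Math. \textbf{14} (1962), 237--268.

\bibitem[FR13]{FR13}
S.~Falgui\`eres and S.~Raum, \emph{Tensor C*-categories arising as bimodule categories of ${\rm II}_1$ factors}, Adv. Math. \textbf{237} (2013), 331--359.

\bibitem[Hen17]{Hen17}
A.~Henriques, \emph{What Chern--Simons theory assigns to a point}, Proc. Natl. Acad. Sci. USA \textbf{114} (2017), 13418--13423, arXiv:1503.06254.

\bibitem[Hen25]{Hen25}
A.~Henriques, \emph{Bicommutant categories}, abstract of a talk at the conference Hopf25, April 2025.

\bibitem[HP17]{HP17}
A.~Henriques and D.~Penneys, \emph{Bicommutant categories from fusion categories}, Selecta Math. (N.S.) \textbf{23} (2017), 1669--1708, arXiv:1511.05226.

\bibitem[HP23]{HP23}
A.~Henriques and D.~Penneys, \emph{Representations of fusion categories and their commutants}, Selecta Math. (N.S.) \textbf{29} (2023), Paper No.~38, arXiv:2004.08271.

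\bibitem[HPT23]{HPT23}
A.~Henriques, D.~Penneys, and J.~Tener, \emph{Classification of finite depth objects in bicommutant categories via anchored planar algebras}, 2023, arXiv:2307.13822.

\bibitem[LR95]{LR95}
R.~Longo and K.-H. Rehren, \emph{Nets of subfactors}, Rev. Math. Phys. \textbf{7} (1995), 567--597.

\bibitem[NY16]{NY16}
S.~Neshveyev and M.~Yamashita, \emph{Drinfeld center and representation theory for monoidal categories}, Comm. Math. Phys. \textbf{345} (2016), 385--434, arXiv:1501.07390.

\bibitem[Ost03]{Ost03}
V.~Ostrik, \emph{Module categories, weak Hopf algebras and modular invariants}, Transform. Groups \textbf{8} (2003), 177--206.

\bibitem[Pop95]{Pop95}
S.~Popa, \emph{An axiomatization of the lattice of higher relative commutants of a subfactor}, Invent. Math. \textbf{120} (1995), 427--445.

\bibitem[Rie74]{Rie74}
M.~A. Rieffel, \emph{Morita equivalence for C*-algebras and W*-algebras}, J. Pure Appl. Algebra \textbf{5} (1974), 51--96.

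\bibitem[Sau83]{Sau83}
J.-L. Sauvageot, \emph{Sur le produit tensoriel relatif d'espaces de Hilbert}, J. Operator Theory \textbf{9} (1983), 237--252.

\bibitem[Tat67]{Tat67}
N.~Tatsuuma, \emph{A duality theorem for locally compact groups}, J. Math. Kyoto Univ. \textbf{6} (1967), 187--293.

\end{thebibliography}
}
\end{document}
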